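\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newcommand{\e}{\epsilon}
\newcommand{\Ot}{\tilde O}
\newcommand{\expect}{\mathbf{E}}
\newcommand{\K}{\mathbb{K}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{\Large Single pass sparsification with edge deletions: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Goel, Kapralov and Post that one pass over a stream of edge insertions and deletions suffices to build a cut sparsifier. The sparsifier has $O(n\log^3 n/\e^2)$ edges, space and recovery time are $\Ot(n/\e^2)$, and an update takes $\Ot(1)$ time in the worst case. The algorithm repeatedly keeps a bundle of spanning forests and halves the remaining edges. The forests themselves index the union bound over cuts, so we need no connectivity estimates, no earlier sparsification or cut counting theorem, and no pseudorandom generator for small space. The only theorem we import is fast multipoint evaluation of polynomials.
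\end{abstract}

\section{Introduction}

A cut sparsifier of a graph is a reweighted subgraph that preserves every cut up to a factor $1\pm\e$. Bencz\'ur and Karger \cite{BK96} showed that $O(n\log n/\e^2)$ edges are enough, and Fung, Hariharan, Harvey and Panigrahi \cite{FHHP11} showed that sparsifiers can be obtained by sampling according to edge connectivities. The latter result rests on a bound for the number of projections of small cuts, proved by random contraction and splitting off. Ahn and Guha \cite{AG09} built sparsifiers in one pass over a stream of insertions.

Deletions became tractable with the graph sketches of Ahn, Guha and McGregor \cite{AGM12a}. Single pass sparsifiers for dynamic streams were then found by the same authors \cite{AGM12b} and by Goel, Kapralov and Post \cite{GKP12}. The first algorithm of \cite{AGM12b} has a short analysis, given \cite{FHHP11} and Nisan's generator, but that analysis does not give fast updates or near-linear recovery. The algorithm of \cite{GKP12} has update time $\Ot(1/\e^2)$ and recovery time $\Ot(n/\e^2)$. It combines connectivity, degree and sparse recovery sketches, and its proof uses strong connectivity, cut counting and an extension of \cite{FHHP11} to limited independence.

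Later work proves stronger statements with more machinery. Spectral sparsifiers can be sketched \cite{KLM14}, and can be recovered in near-linear time using the effective resistance metric and a fast pseudorandom generator \cite{KNST19}. Lin, Mirrokni and Woodruff \cite{LMW26} obtain cut sparsifiers in weighted turnstile streams with $\Ot(1)$ update time and $\Ot(n/\e^2)$ recovery time. They use approximate Gomory--Hu trees, the counting theorem of \cite{FHHP11} and a fast generator. Our aim is to prove the theorem of \cite{GKP12}, time bounds included, without these tools.

\paragraph{Our results:} We prove the following, which is the main theorem of \cite{GKP12} with update time $\Ot(1)$ in place of $\Ot(1/\e^2)$.

\begin{theorem}\label{thm:main}
Let $0<\e<1$, and let an unweighted undirected graph on $n$ vertices be given by a stream of edge insertions and deletions. There is a single pass algorithm that uses $\Ot(n/\e^2)$ bits of space, random bits included, and $\Ot(1)$ worst-case time per update. At any point of the stream it can output, in time $\Ot(n/\e^2)$, a weighted graph with $O(n\log^3 n/\e^2)$ edges that is an $\e$-sparsifier of the current graph with high probability.
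\end{theorem}

The contribution is the proof, as the bounds also follow from \cite{LMW26}. We set aside $k=O(\log^2 n/\e^2)$ disjoint forests, each connecting the endpoints of every remaining edge. We then keep a random half of the remaining edges, double their weight, and repeat. Two short arguments make this work.
\begin{itemize}
\item Some forest contains at most a $1/k$ fraction of a given cut, and these few edges determine which of the remaining edges cross the cut. This gives the union bound over cuts. Since a forest has fewer than $n$ edges, it also shows that $\Ot(n)$-wise independence is enough (Lemma~\ref{lm:halve}).
\item All $k$ forests can be grown together in $O(\log n)$ rounds of Bor\r{u}vka's algorithm, if each component of the last forest asks for $4k$ outgoing edges per round (Lemma~\ref{lm:bundle}). This takes time $\Ot(nk)$, whereas extracting the forests one by one from $k$ separate sketches takes $\Ot(nk^2)$.
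\end{itemize}

The ingredients have the following sources. Successive spanning forests are the certificates of Nagamochi and Ibaraki \cite{NI92}. The closest earlier scheme is that of Abraham et al.\ \cite{ADK16}, who follow Koutis \cite{Kou14} in keeping a bundle and halving the rest, and justify this by connectivity-based sampling. Related halving schemes appear in \cite{FHHP11}, for sketches in \cite{GMT15}, and for linear codes in \cite{KPS25}. Describing a cut by its edges in one tree of a packing is an idea of Karger \cite{Kar00}. Growing all forests from the components of the last one is due to Apers et al.\ \cite{AEG22}, in the cut query model. Our sketch is a standard variant of $\ell_0$-sampling \cite{JST11,CF14}, applied to cuts as in \cite{AGM12a,KKM13}; Sawettamalya and Yu \cite{SY25} also build certificates from sketches that return many edges of a cut. The use of Cauchy--Schwarz across scales has a counterpart in \cite{LMW26}. Tail bounds from moments under limited independence are classical \cite{SSS95}, and hashing buffered updates in batches is from \cite{KNPW11}.

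\paragraph{Organization:} Section~\ref{sec:prelim} fixes notation and analyzes one halving step. Section~\ref{sec:free} presents the algorithm, assuming that the random signs used for halving can be looked up at no cost. Section~\ref{sec:limited} stores and evaluates these signs within the stated bounds.

\section{Sparsification preliminaries}\label{sec:prelim}

The current graph is $G=(V,E)$, with $|V|=n\ge2$. An update inserts an absent edge or deletes a present one. The stream may have any length, and it does not depend on the random choices of the algorithm. For $U\subseteq V$, the \emph{cut} $\partial U$ is the set of all vertex pairs with exactly one end in $U$, and we say that these pairs \emph{leave} $U$. A weighted subgraph $H$ of $G$ is an \emph{$\e$-sparsifier} if, for every cut $C$, the weight of $H$ in $C$ differs from $|C\cap E|$ by at most $\e|C\cap E|$. Every forest has vertex set $V$ and is identified with its edge set.

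The notation $\Ot$ hides powers of $\log n$, and high probability means at least $1-n^{-d}$ for an arbitrary fixed $d$. We assume $\e>1/\sqrt n$, since otherwise we can store the adjacency matrix and output $G$. We use two parameters,
\[
\ell=2\lceil c\log_2 n\rceil\qquad\text{and}\qquad k=\lceil 16\ell^2/\e^2\rceil,
\]
where the constant $c\ge2$ is large enough in terms of $d$. We also fix a field $\K$ of characteristic two whose size is a sufficiently large polynomial in $n$. Each vertex pair is identified with a distinct integer in $\{1,\dots,n^2\}$, written in binary.

\begin{definition}
A \emph{bundle} of an edge set $D$ is a union $F=T_1\cup\dots\cup T_k$ of edge-disjoint, possibly empty, forests contained in $D$, such that the ends of every edge of $D\setminus F$ are connected in every $T_j$.
\end{definition}

A \emph{random signing} $\sigma$ gives the vertex pairs uniform signs in $\{-1,1\}$ that are $\ell n$-wise independent. We write $\sigma(P)=\sum_{e\in P}\sigma(e)$. If the negative edges of $P$ are discarded and the positive ones are doubled, the weight of $P$ changes by $\sigma(P)$. The next lemma is the only fact about sampling cuts that we need.

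\begin{lemma}\label{lm:halve}
Let $F$ be a fixed bundle of a fixed edge set $D$, and let $\sigma$ be a random signing. With probability at least $1-2n^22^{-\ell}$, every cut $C$ satisfies
\begin{equation}\label{eq:halve}
\bigl|\sigma(C\cap(D\setminus F))\bigr|\le 2\sqrt{(\ell/k)\,|C\cap F|\,|C\cap D|}.
\end{equation}
\end{lemma}

\begin{proof}
For a nonempty subset $X$ of one of the forests $T_j$, let $P_X$ be the set of edges of $D\setminus F$ whose ends are joined in $T_j$ by a path with an odd number of edges in $X$. The forests are disjoint, so $X$ determines $j$. Put $P_\emptyset=\emptyset$.

Fix a nonempty $X$ and let $q=\ell|X|$, an even number less than $\ell n$. Expand $\sigma(P_X)^q$ as a sum over sequences of $q$ edges. A term has expectation $1$ if every edge occurs in it an even number of times, and $0$ otherwise. Each sequence of the first kind arises by pairing the $q$ positions and choosing an edge for each pair. Hence $\expect[\sigma(P_X)^q]\le(q|P_X|)^{q/2}$, and by Markov's inequality
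\begin{equation}\label{eq:tail}
|\sigma(P_X)|\le2\sqrt{\ell\,|X|\,|P_X|}
\end{equation}
fails with probability at most $2^{-\ell|X|}$. There are at most $n^{2s}$ sets $X$ of size $s$. So \eqref{eq:tail} holds for all $X$, except with probability $\sum_{s\ge1}(n^22^{-\ell})^s\le2n^22^{-\ell}$.

Given a cut $C$, choose $j$ such that $X=C\cap T_j$ has at most $|C\cap F|/k$ edges. Two vertices are on opposite sides of $C$ exactly when a path between them crosses $C$ an odd number of times. Thus $C\cap(D\setminus F)=P_X$, and \eqref{eq:tail} gives \eqref{eq:halve}.
\end{proof}

\section{Sparsification with free randomness}\label{sec:free}

Let $\sigma_0,\dots,\sigma_{\ell-1}$ be independent random signings, drawn before the stream starts. In this section we do not charge for storing or evaluating them. All other randomness is accounted for. The signings define nested samples, or \emph{levels},
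\[
E_i=\{e\in E:\ \sigma_j(e)=1\text{ for all }j<i\},\qquad 0\le i\le\ell.
\]
We first describe the sketch kept for each level, then extract a bundle from it, and finally combine the bundles into a sparsifier.

\subsection{Listing the edges of a cut}

Call a map $A$ from sets of vertex pairs to bit strings \emph{linear} if $A(X\triangle Y)=A(X)\oplus A(Y)$, where $\oplus$ is bitwise exclusive or. The following sketch is standard, and we prove its properties for completeness.

\begin{lemma}\label{lm:list}
There is a random linear map $A$, described by $\Ot(1)$ bits and with values of $\Ot(k)$ bits, with the following properties. For any pair $e$, a stored value $A(X)$ can be changed to $A(X\triangle\{e\})$ in time $\Ot(1)$. For any fixed $X$, a decoder given $A(X)$ runs in time $\Ot(k)$ and lists $\min\{4k,|X|\}$ distinct elements of $X$, except with probability $2^{-\ell}$.
\end{lemma}

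\begin{proof}
Choose $z\in\K$ uniformly. A \emph{cell} for a set $Y$ stores $y=\bigoplus_{e\in Y}e$ and $f=\sum_{e\in Y}z^e$, both linear in $Y$. It \emph{reports} $y$ if $y$ is a vertex pair and $f=z^y$. A cell for a singleton reports its element. If $Y$ is not a singleton, a report requires $z$ to be a root of the nonzero polynomial $Z^y-\sum_{e\in Y}Z^e$ of degree at most $n^2$. Such a false report has probability at most $n^2/|\K|$.

Let $B$ be the least power of two with $B\ge64k$. A \emph{table of range $M$} has a pairwise independent hash function $h$ from vertex pairs to $\{1,\dots,M\}$, and $B$ cells, for the sets $X\cap h^{-1}(1),\dots,X\cap h^{-1}(B)$. The sketch consists of $O(\ell)$ independent tables of each range $M=B,2B,4B,\dots,2^\ell B$. The decoder collects the distinct reported pairs and returns $4k$ of them, or all of them if there are fewer. An update changes at most one cell per table, so the space and time bounds hold. As $\K$ is large, the probability of any false report is at most $2^{-\ell-1}$.

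Consider a table with the smallest range $M\ge2|X|$. By pairwise independence, a given $e\in X$ is alone in one of the $B$ cells with probability at least $(B/M)(1-|X|/M)\ge B/(2M)$. If $M=B$, this is $1/2$, so the $O(\ell)$ tables of this range report all of $X$, except with probability $2^{-\ell-1}$. If $M>B$, then $M<4|X|$, and the expected number of singleton cells is at least $B/8$. This number never exceeds $B$, so it is at least $B/16\ge4k$ with probability at least $1/16$. Some table of this range therefore reports $4k$ elements, except with probability $2^{-\ell-1}$.
\end{proof}

Draw independent copies $A_{i,r}$ of this map for $0\le i<\ell$ and $1\le r\le\ell$. During the stream we maintain, for every vertex $v$,
\[
S_{i,r}(v)=A_{i,r}(E_i\cap\partial\{v\}).
\]
Insertion and deletion of $e=uv$ are the same operation, which we call \emph{toggling} $e$. It adds $A_{i,r}(\{e\})$ to $S_{i,r}(u)$ and $S_{i,r}(v)$, for every $r$ and every $i$ such that $\sigma_j(e)=1$ for all $j<i$. When we sum over a set $U$ the edges inside $U$ cancel, so
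\begin{equation}\label{eq:sum}
\bigoplus_{v\in U}S_{i,r}(v)=A_{i,r}(E_i\cap\partial U).
\end{equation}

\subsection{Recovering a bundle}

Recovery works on a copy of the sketches. Algorithm~\ref{alg:bundle} finds a bundle of the edge set represented at level $i$, and deletes that bundle from all levels.

\begin{algorithm}[H]
\caption{BUNDLE$(i)$}\label{alg:bundle}
\begin{algorithmic}[1]
\STATE $T_1,\dots,T_k\leftarrow\emptyset$.
\FOR{$r=1,\dots,\ell$}
\STATE For each component $U$ of $T_k$, decode $\bigoplus_{v\in U}S_{i,r}(v)$ to list up to $4k$ edges.
\STATE Take the distinct listed edges in turn. \emph{Accept} each into the first $T_j$ in which its ends are not yet connected, and \emph{reject} it if there is no such forest.
\STATE Toggle the edges accepted in this round.
\ENDFOR
\RETURN $T_1\cup\dots\cup T_k$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lm:bundle}
Suppose that the sketches of level $i$ represent the edge set $D$ when Algorithm~\ref{alg:bundle} starts, and that no decoding fails. Then it returns a bundle of $D$.
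\end{lemma}

\begin{proof}
Let $F$ be the current union of the forests. At the start of each round the sketches of level $i$ represent $D\setminus F$. So the forests stay disjoint, and by \eqref{eq:sum} the list of a component $U$ consists of $4k$ edges of $D\setminus F$ leaving $U$, or all of them if there are fewer. An edge enters $T_{j+1}$ only if its ends are connected in $T_j$. Thus the components are \emph{nested}: each component of $T_{j+1}$ lies within a component of $T_j$.

Call a component of $T_k$ \emph{live} if some edge of $D\setminus F$ leaves it. If no component is live, then $F$ is a bundle by nestedness. Since $(3/4)^\ell n<1$, it suffices to show that a round starting with $N\ge1$ live components ends with at most $3N/4$.

Every listed edge joins two live components. The live components lie in at most $N$ components of $T_j$, and each edge accepted into $T_j$ merges two of these. Hence at most $kN$ edges are accepted in the round.

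Call a live component $U$ \emph{stuck} if the same set $U$ is a live component after the round. No edge on its list was rejected, since the ends of a rejected edge are connected in $T_k$. The list therefore had $4k$ edges, for otherwise no edge of $D\setminus F$ would leave $U$ any longer. An accepted edge is on at most two lists, so the number $s$ of stuck components satisfies $4ks\le2kN$. Every other component that is live after the round is a union of at least two previously live components. The new number of live components is thus at most $s+(N-s)/2\le3N/4$.
\end{proof}

\subsection{Recovering the sparsifier}

\begin{algorithm}[H]
\caption{SPARSIFY}\label{alg:sparsify}
\begin{algorithmic}[1]
\FOR{$i=0,\dots,\ell-1$}
\STATE $F_i\leftarrow$ BUNDLE$(i)$.
\STATE Output the edges of $F_i$ with weight $2^i$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:correct}
Algorithm~\ref{alg:sparsify} outputs $O(n\log^3n/\e^2)$ edges, and with high probability they form an $\e$-sparsifier of $G$.
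\end{theorem}

\begin{proof}
The output consists of $\ell k=O(\log^3n/\e^2)$ forests, which gives the size bound. Let $D_i=E_i\setminus(F_0\cup\dots\cup F_{i-1})$. As long as no decoding fails, level $i$ represents $D_i$ when BUNDLE$(i)$ starts, $F_i$ is a bundle of $D_i$ by Lemma~\ref{lm:bundle}, and
\begin{equation}\label{eq:step}
D_0=E,\qquad D_{i+1}=\{e\in D_i\setminus F_i:\ \sigma_i(e)=1\}.
\end{equation}

We exclude three kinds of bad events.
\begin{enumerate}
\item \emph{Some decoding fails.} The sketches $S_{i,r}$ are first decoded in round $r$ of BUNDLE$(i)$, so the sets decoded in that round are independent of $A_{i,r}$. There are at most $\ell^2n$ decodings in all. By Lemma~\ref{lm:list}, each is the first to fail with probability at most $2^{-\ell}$.
\item \emph{No decoding fails up to level $i$, but \eqref{eq:halve} fails for $D_i,F_i,\sigma_i$ and some cut.} The decodings up to level $i$, and hence $D_i$ and $F_i$, are determined by the maps $A_{j,r}$ and by $\sigma_0,\dots,\sigma_{i-1}$. Conditioned on these, $\sigma_i$ is still a random signing. By Lemma~\ref{lm:halve} the probability is at most $2n^22^{-\ell}$ for each $i$.
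\item \emph{$E_\ell$ is nonempty.} This has probability at most $n^22^{-\ell}$.
\end{enumerate}
The total is at most $(\ell^2n+2\ell n^2+n^2)2^{-\ell}\le n^{-d}$. Assume that none of these events occurs.

Fix a cut $C$, and put
\[
a_i=2^i|C\cap F_i|,\qquad w_i=a_0+\dots+a_{i-1}+2^i|C\cap D_i|,\qquad W=\max_{0\le i\le\ell}w_i.
\]
Then $w_0=|C\cap E|$. Since $D_\ell$ is empty, $w_\ell=\sum_{i<\ell}a_i$ is the weight of the output in $C$. By \eqref{eq:step} and \eqref{eq:halve},
\[
|w_{i+1}-w_i|=2^i\bigl|\sigma_i(C\cap(D_i\setminus F_i))\bigr|\le2\sqrt{(\ell/k)\,a_iW}.
\]
Cauchy--Schwarz gives $\sum_{i<\ell}\sqrt{a_i}\le\sqrt{\ell w_\ell}\le\sqrt{\ell W}$, and therefore
\[
\sum_{i<\ell}|w_{i+1}-w_i|\le\frac{2\ell W}{\sqrt k}\le\frac{\e W}{2}.
\]
In particular $W\le w_0+W/2$, so $W\le2w_0$. The last display then yields $|w_\ell-w_0|\le\e w_0$.
\end{proof}

\subsection{Runtime}\label{sec:runtime}

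There are $\ell^2n$ sketches of $\Ot(k)$ bits each, so they occupy $\Ot(n/\e^2)$ bits together with the descriptions of the maps $A_{i,r}$. A toggle updates at most $2\ell^2$ sketches and takes $\Ot(1)$ time.

Recovery copies the sketches and performs $\ell^2$ rounds. In a round, forming and decoding the sums takes $\Ot(nk)$ time, because the components of $T_k$ partition $V$. At most $4kn$ edges are listed, and duplicates are removed by sorting. We keep a union--find structure for each forest. As the components are nested, binary search over $j$ finds the forest that accepts a given edge in $\Ot(1)$ time. The round ends with at most $kn$ toggles. Recovery thus takes $\Ot(nk)=\Ot(n/\e^2)$ time and space.

\subsection{Weighted graphs}

The reduction in \cite{GKP12} applies without change. Suppose that weights are integers of $b$ bits, and that an update inserts or deletes a whole edge and states its weight. Run one copy of the algorithm for each bit position $p$, on the edges whose weight has bit $p$ set, and add the outputs with multipliers $2^p$. The size, space and time bounds and the failure probability grow by a factor $b$.

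\section{Sparsification with limited independence}\label{sec:limited}

It remains to supply the signings. The analysis asked only for $\ell n$-wise independence, so random polynomials will do and no probability estimate has to be repeated. We evaluate them with the following classical result.

\begin{theorem}[{\cite[Chapter 10]{GG13}, with the multiplication algorithm of \cite{CK91}}]\label{thm:eval}
Over any field, a polynomial of degree less than $t$ can be evaluated at $t$ given points using $t\log^{O(1)}t$ field operations.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t=\ell n$. Write the elements of $\K$ as bit strings, and regard the vertex pairs as distinct elements of $\K$. Choose independent uniformly random polynomials $g_0,\dots,g_{\ell-1}$ of degree less than $t$ over $\K$. Let $\sigma_i(e)=1$ if the first bit of $g_i(e)$ is zero, and $\sigma_i(e)=-1$ otherwise. By interpolation, the values of $g_i$ at up to $t$ distinct points are independent and uniform. So the $\sigma_i$ are independent random signings, and Theorem~\ref{thm:correct} applies. The polynomials occupy $\Ot(n)$ bits.

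By Theorem~\ref{thm:eval}, a batch of up to $t$ toggles takes $\Ot(t)$ time and space, including the evaluation of all signs. We collect stream updates in a buffer of length $t$. While one buffer fills, we process the previous one, spending $\Ot(1)$ steps at each arriving update. This gives the worst-case update time.

When a sparsifier is requested, we first finish the at most $2t$ pending updates in time $\Ot(n)$. We then run Algorithm~\ref{alg:sparsify}, doing the toggles at the end of each round in batches of up to $t$. These cost $\Ot(kn+t)$ per round, so the bounds of Section~\ref{sec:runtime} are unchanged.
\end{proof}

\end{document}
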